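\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\bL}{\mathbb L}
\newcommand{\gen}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\ini}{\mathrm{ini}}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sign}

\title[Facilitated exclusion without block estimates]
{Hydrodynamics of the facilitated exclusion process without block estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
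We give a short proof of the theorem of Erignoux, Simon and Zhao on the
hydrodynamic limit of the facilitated exclusion process, symmetric and
asymmetric. In the symmetric case, the nonlinearity of the Stefan problem is
identified by applying the generator to the square of a block sum, and no
invariant measure is used. In the asymmetric case, the dynamics preserves the
order of height functions, so that it is enough to know how flat profiles
move. We need no one-block or two-blocks estimate, no classification of
stationary states and no mapping to another process. The initial profile is
only assumed measurable and the initial law need not be a product. The
hydrodynamic limit of the facilitated zero-range process follows as a corollary.
\end{abstract}

\maketitle

\section{Introduction}

Stefan problems describe a medium with two phases separated by a moving
boundary. One of the simplest particle systems that produce such a boundary is
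the \emph{facilitated exclusion process} (FEP) of \cite{RPV}, in which a
particle may jump to an empty neighboring site only if its other neighbor is
occupied. Regions of density below $\frac12$ freeze, and regions of density
above $\frac12$ stay active. On large scales the density solves
\begin{equation}\label{eq:par}
\partial_t\rho=\partial_u^2H(\rho),\qquad
H(\rho)=\frac{2\rho-1}{\rho}\,\mathbf 1_{\{\rho>1/2\}},
\end{equation}
when the jumps are symmetric. When they go to the right at rate $p>\frac12$ and
to the left at rate $1-p$, it solves
\begin{equation}\label{eq:hyp}
\partial_t\rho+\partial_uf(\rho)=0,\qquad f(\rho)=(2p-1)(1-\rho)H(\rho).
\end{equation}

Equation \eqref{eq:par} was derived in \cite{BESS} for supercritical profiles.
Blondel, Erignoux and Simon \cite{BES} treated profiles with both phases by the
Young measure method of Varadhan and Funaki \cite{Var,Fun}. Their proof
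classifies the translation invariant stationary states, deduces a one-block
estimate, and then shows that the Young measure is trivial. Erignoux, Simon and
Zhao \cite{ESZ} gave a second proof of \eqref{eq:par} and the first proof of
\eqref{eq:hyp}, which had been studied formally in \cite{GKR}. Since the FEP is
not attractive, they map it to an attractive zero-range process. For that
process they describe the stationary states of the basic coupling and adapt the
block estimates and entropy inequalities of \cite{Rez91}. They then return to
the FEP through a law of large numbers for a tagged empty site and
regularizations of the two equations. For the active phase on a segment, there
is also a proof by a mapping to simple exclusion \cite{DX}.

The purpose of this paper is to prove both cases of the main theorem of
\cite{ESZ} by working on the FEP itself. Each case rests on one observation.
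\begin{enumerate}
\item In the symmetric case, the generator applied to the square of a block sum
gives, up to a gradient, an expression that involves only the density, the flux
and the density of \emph{pairs of adjacent particles}. Together with the fact
that pairs of adjacent empty sites are never created, this determines the flux
as a function of the density. Local equilibrium is never needed.
\item In the asymmetric case, the basic coupling does not preserve the order of
configurations, but it does preserve the order of their \emph{height
functions}. The process can therefore be compared with flat profiles. The
primitive of the entropy solution obeys the same comparison, and this forces
the two to be close.
\end{enumerate}

Several ingredients come from earlier work.
\begin{itemize}
\item Quadratic functionals of the density are used in \cite{Var,Fun,BES},
after a one-block estimate, in the spirit of the compensated compactness of
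Murat and Tartar. A related $H^{-1}$ method is applied to a Stefan problem in
\cite{GQ}. What is new here is that the exact identity \eqref{eq:square} makes
the one-block estimate unnecessary. Integrating the flux in time is Duvaut's
device \cite{Duv}. The gradient form of the current, the fact that empty pairs
are not created, and the stationary measures of Lemma~\ref{lem:flat} are known;
see \cite{GKR,BESS,BES}.
\item The derivation of a Hamilton--Jacobi equation from an order-preserving
interface dynamics follows Rezakhanlou \cite{Rez01}. Section~\ref{ss:double} is
a version of the Crandall--Lions argument for monotone schemes \cite{CL}.
Lemma~\ref{lem:macro} is a form of the known link between entropy and viscosity
solutions \cite{KR,AS}; we prove it directly.
\item Ayre and Chleboun \cite{AC} study mixing times of the FEP through a
lattice path indexed by the particles. A comparison of the height function with
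one frozen profile appears in the description of barriers in \cite{BEKL}.
\end{itemize}

\subsection{Outline of the paper}
Section~\ref{sec:main} states the results. Sections~\ref{sec:sym} and
\ref{sec:asym}, which are independent of each other, prove the symmetric and
the asymmetric case of Theorem~\ref{thm:ex}. Section~\ref{sec:zr} deduces the
zero-range theorem of \cite{ESZ}; it plays no part in the proof of
Theorem~\ref{thm:ex}.

\subsection{General notations}
In the symmetric case $\bL_N=\T_N=\Z/N\Z$ and $\bL=\T=\R/\Z$. In the asymmetric
case $\bL_N=\Z$ and $\bL=\R$. Functions on $\T_N$ and $\T$ are identified with
periodic functions on $\Z$ and $\R$. We write $\ang{\cdot,\cdot}$ for the
scalar product of $L^2(\bL)$, and
$F^\eps(u)=\frac1{2\eps}\int_{u-\eps}^{u+\eps}F$ for spatial averages. A
subscript $t$ or $s$ denotes the time variable, never a derivative.

A sequence of random nonnegative configurations $\zeta^{(N)}$ on $\bL_N$
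\emph{fits} a bounded profile $\beta:\bL\to\R_+$ if, for every
$\varphi\in C^2_c(\bL)$,
\[
\frac1N\sum_{x\in\bL_N}\varphi(\tfrac xN)\,\zeta^{(N)}_x
\xrightarrow[N\to\infty]{}\ang{\beta,\varphi}\qquad\text{in probability.}
\]
By positivity, it is equivalent to ask this for indicators of bounded intervals.

\section{Main results}\label{sec:main}

\subsection{Hydrodynamic limit for the facilitated exclusion process}
For $\eta\in\{0,1\}^{\bL_N}$ let
\[
r_x=\eta_{x-1}\eta_x(1-\eta_{x+1}),\qquad
\ell_x=(1-\eta_x)\eta_{x+1}\eta_{x+2}.
\]
These indicate that a jump across the bond $(x,x+1)$ is allowed, to the right
and to the left respectively. The FEP $\eta(t)$ has generator $N^\kappa\gen$,
where
\[
\gen F(\eta)=\sum_{x\in\bL_N}(p\,r_x+p'\ell_x)\big(F(\eta^{x,x+1})-F(\eta)\big)
\]
and $\eta^{x,x+1}$ is $\eta$ with the values at $x$ and $x+1$ exchanged. The two
cases are
\[
\text{(I)}\quad p=p'=1,\ \kappa=2,\ \bL_N=\T_N;\qquad\quad
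\text{(II)}\quad p'=1-p\in[0,\tfrac12),\ \kappa=1,\ \bL_N=\Z.
\]
Fix a measurable profile $\rho^\ini:\bL\to[0,1]$.

\begin{definition}\label{def:weak}
A measurable $\rho:\R_+\times\T\to[0,1]$ is a \emph{weak solution} of
\eqref{eq:par} if
\[
\ang{\rho_t,\varphi}=\ang{\rho^\ini,\varphi}
+\int_0^t\ang{H(\rho_s),\varphi''}\,ds
\qquad\text{for all }t\ge0,\ \varphi\in C^2(\T).
\]
\end{definition}

The definition in \cite{ESZ} also allows $\varphi$ to depend on time. It implies
ours, for which uniqueness is proved in Section~\ref{ss:endsym}, so the solution
is the same.

\begin{definition}\label{def:ent}
A measurable $\rho:\R_+\times\R\to[0,1]$ is an \emph{entropy solution} of
\eqref{eq:hyp} if $\rho_t\to\rho^\ini$ in $L^1_{\rm loc}$ as $t\to0$ and, for all
$c\in[0,1]$ and all nonnegative $\varphi\in C^1_c((0,\infty)\times\R)$,
\begin{equation}\label{eq:ent}
\iint\Big\{|\rho-c|\,\partial_t\varphi
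+\sgn(\rho-c)\big(f(\rho)-f(c)\big)\,\partial_u\varphi\Big\}\,du\,dt\ge0 .
\end{equation}
\end{definition}

The entropy solution exists and is unique by Kruzhkov's theory \cite{Kru}. As
usual, $\rho_t$ denotes its version that is weakly continuous in $t$. By
mollification, \eqref{eq:ent} extends to nonnegative Lipschitz $\varphi$ with
compact support in $(0,\infty)\times\R$.

\begin{theorem}\label{thm:ex}
Let $\rho$ be the weak solution of \eqref{eq:par} in case \textup{(I)}, and the
entropy solution of \eqref{eq:hyp} in case \textup{(II)}. If $\eta(0)$ fits
$\rho^\ini$, then $\eta(t)$ fits $\rho_t$ for every $t>0$.
\end{theorem}

\begin{remark}
In \cite[Theorem 1]{ESZ} the profile is Riemann integrable, bounded away from
$1$, and of bounded variation in case (II). The initial law is the product of
Bernoulli laws with parameters $\rho^\ini(x/N)$, which fits $\rho^\ini$ by
Chebyshev's inequality. That result is therefore contained in
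Theorem~\ref{thm:ex}.
\end{remark}

\subsection{Hydrodynamic limit for the facilitated zero-range process}
This process $\omega(t)$ lives on $\{0,1,2,\dots\}^{\bL_M}$, with scaling
parameter $M$. A site holding at least two particles sends one of them to the
right at rate $pM^\kappa$ and to the left at rate $p'M^\kappa$. Let
$G(\alpha)=\frac{\alpha-1}{\alpha}\mathbf 1_{\{\alpha>1\}}$. Bounded nonnegative
weak and entropy solutions of
\[
\text{(I)}\quad\partial_t\alpha=\partial_v^2G(\alpha),\qquad\qquad
\text{(II)}\quad\partial_t\alpha+(2p-1)\,\partial_vG(\alpha)=0
\]
are defined as above, with all $c\ge0$ in \eqref{eq:ent}. The next statement is
\cite[Theorem 2]{ESZ}.

\begin{theorem}\label{thm:zr}
Let $\alpha^\ini:\bL\to\R_+$ be bounded and measurable. Let $\alpha$ be the weak
solution in case \textup{(I)}, and the entropy solution in case \textup{(II)},
started from $\alpha^\ini$. If $\omega(0)$ fits $\alpha^\ini$, then $\omega(t)$
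fits $\alpha_t$ for every $t>0$.
\end{theorem}

\subsection{Strategy of the proof}
We use three local functions:
\[
a_x=\eta_x\eta_{x+1},\qquad b_x=(1-\eta_x)(1-\eta_{x+1}),\qquad
g_x=\eta_x(\eta_{x-1}+\eta_{x+1}-\eta_{x-1}\eta_{x+1}).
\]
They indicate a pair of particles, a pair of empty sites, and a particle with an
occupied neighbor. Expanding the products gives
\begin{equation}\label{eq:alg}
r_x=g_x-a_x,\qquad \ell_x=g_{x+1}-a_x,\qquad \eta_xg_x=g_x,\qquad
a_x-b_x=\eta_x+\eta_{x+1}-1 .
\end{equation}

The \emph{height function} $(h_x(t))_{x\in\Z}$ is defined as follows. We set
$h_0(0)=0$ and $h_x-h_{x-1}=\eta_x$, and $h_x$ changes by $-1$ (resp.\ $+1$) when
a particle crosses $(x,x+1)$ to the right (resp.\ left). Then
\begin{equation}\label{eq:dyn}
h_x(t)-h_x(0)=-N^\kappa\int_0^t(p\,r_x-p'\ell_x)(s)\,ds+m_x(t),
\end{equation}
where the $m_x$, $x\in\bL_N$, are orthogonal martingales with
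$\E[m_x(t)^2]\le N^\kappa t$.

Let $h^N_t(u)=N^{-1}h_{Nu}(t)$, interpolated linearly in $u$. This function is
nondecreasing and $1$-Lipschitz, and its increments are the masses of
intervals, up to $O(1/N)$. Thus the hypothesis of Theorem~\ref{thm:ex} says that
\begin{equation}\label{eq:init}
h^N_0(u)\longrightarrow U_0(u):=\int_0^u\rho^\ini
\qquad\text{locally uniformly, in probability,}
\end{equation}
and it suffices to prove that $h^N_t$ converges in the same sense to a primitive
of $\rho_t$.

In case (I) we take weak limits $\bar\rho,\bar g,\bar a,\bar b$ of $\eta,g,a,b$.
They satisfy $\partial_t\bar\rho=\partial_u^2\bar g$, and we show that
\begin{equation}\label{eq:three}
\bar a=\bar\rho\,\bar g,\qquad \bar b\,\bar g=0,\qquad
\bar a-\bar b=2\bar\rho-1 .
\end{equation}
These three relations force $\bar g=H(\bar\rho)$. In case (II) we show that
$h^N$ and the primitive of $\rho$ both satisfy the inequalities
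\eqref{eq:comp}, and that these inequalities determine the evolution.

\section{The symmetric case}\label{sec:sym}

\begin{proposition}\label{prop:sym}
Let $\rho$ be the weak solution of \eqref{eq:par}, and let $U_t$ be the primitive
of $\rho_t$ with $\int_0^1U_t=\int_0^1U_0$. Then $h^N_t(u)\to U_t(u)$ in
probability, uniformly on compact subsets of $\R_+\times\R$.
\end{proposition}

Fix $T>0$. Constants $C$ depend only on $T$ and on the test function. Put
$w_x(t)=\int_0^tg_x(s)\,ds$. Since $r_x-\ell_x=g_x-g_{x+1}$, equation
\eqref{eq:dyn} reads
\begin{equation}\label{eq:dynsym}
h_x(t)-h_x(0)=N^2\big(w_{x+1}(t)-w_x(t)\big)+m_x(t).
\end{equation}
Averaging over the torus gives
\begin{equation}\label{eq:mean}
\frac1N\sum_{x\in\T_N}\big(h_x(t)-h_x(0)\big)
=\bar m(t):=\frac1N\sum_{x\in\T_N}m_x(t),\qquad \E[\bar m(t)^2]\le Nt .
\end{equation}

\subsection{Two microscopic estimates}

\begin{lemma}[Pairs of particles]\label{lem:a}
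For $\varphi\in C^1(\T)$, $t\le T$ and $1\le j<N$,
\[
\E\bigg|\int_0^t\frac1N\sum_{x\in\T_N}\varphi(\tfrac xN)
\big\{2a_x-g_x(\eta_{x-j}+\eta_{x+j})\big\}(s)\,ds\bigg|\le C\,\frac jN .
\]
\end{lemma}

\begin{proof}
Let $B_x=\eta_{x+1}+\dots+\eta_{x+j}$ and $\Gamma_x=g_{x+j}-g_x$. The sum $B_x$
changes by $\pm1$ at jumps across $(x,x+1)$ and $(x+j,x+j+1)$, and
$\gen B_x=\Gamma_{x+1}-\Gamma_x$. Hence
\[
\gen(B_x^2)=2B_x(\Gamma_{x+1}-\Gamma_x)+(r_x+\ell_x)+(r_{x+j}+\ell_{x+j}).
\]
We have $B_x-B_{x-1}=\eta_{x+j}-\eta_x$, so \eqref{eq:alg} gives
\begin{align*}
B_x(\Gamma_{x+1}-\Gamma_x)
&=B_x\Gamma_{x+1}-B_{x-1}\Gamma_x
-\big(g_x+g_{x+j}-\eta_xg_{x+j}-\eta_{x+j}g_x\big),\\
r_x+\ell_x&=g_x+g_{x+1}-2a_x .
\end{align*}
Therefore, with $R_x=2B_{x-1}\Gamma_x+g_x+g_{x+j}$,
\begin{equation}\label{eq:square}
\gen(B_x^2)=R_{x+1}-R_x-2W_x,\qquad
W_x=a_x+a_{x+j}-\eta_xg_{x+j}-\eta_{x+j}g_x .
\end{equation}

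Apply Dynkin's formula to $Q=N^{-3}\sum_x\varphi(x/N)B_x^2$, which satisfies
$|Q|\le Cj/N$. As $|R_x|\le4j$, a summation by parts shows that
\[
N^2\gen Q=-\frac2N\sum_x\varphi(\tfrac xN)W_x+O(j/N).
\]
A jump modifies only two of the $B_x$, so it changes $Q$ by at most $Cj/N^3$.
The total jump rate is at most $N^3$, so the martingale has second moment at most
$Cj^2/N^3$. It follows that
$\E\big|\int_0^tN^{-1}\sum_x\varphi(x/N)W_x\,ds\big|\le Cj/N$. Finally, shift the
summation index by $j$ in the terms $a_{x+j}$ and $\eta_xg_{x+j}$, at a further
cost of $Cj/N$.
\end{proof}

\begin{lemma}[Pairs of empty sites]\label{lem:b}
For $t\le T$ and $x,y\in\Z$, we have $\E[b_x(t)\,w_y(t)]\le C|x-y|/N$.
\end{lemma}

\begin{proof}
Just after a jump, both neighbors of the vacated site are occupied, so a pair of
adjacent empty sites is never created. If $b_x(t)=1$, then site $x$ has been
empty throughout $[0,t]$, and $w_x(t)=0$. Thus $b_x(t)w_x(t)=0$, and it is enough
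to prove that $\E|w_{x+1}(t)-w_x(t)|\le C/N$.

The numbers $h_x(t)-h_x(0)$, $x\in\T_N$, differ from one another by at most $N$,
and their average is $\bar m(t)$. By \eqref{eq:dynsym},
\[
N^2\,\E|w_{x+1}(t)-w_x(t)|\le N+\E|\bar m(t)|+\E|m_x(t)|\le CN.\qedhere
\]
\end{proof}

\subsection{Identification of the flux}
Let $\eta^N_t(u)=\eta_{\lceil Nu\rceil}(t)$, and define $g^N,a^N,b^N,w^N$ in the
same way. The measurable functions $[0,T]\times\T\to[0,1]$ form a compact
metrizable space for the weak topology of $L^2$. Every subsequence therefore has
a further subsequence along which $(\eta^N,g^N,a^N,b^N)$ converges in law to some
random $(\bar\rho,\bar g,\bar a,\bar b)$. By Skorokhod's representation theorem
we may assume that the convergence is almost sure.

\smallskip\noindent\textsc{Step 1: the conservation law.}
Let $\varphi\in C^2(\T)$. Take the discrete gradient of \eqref{eq:dynsym} and sum
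by parts against $\varphi$. This gives
\[
\ang{\eta^N_t,\varphi}=\ang{\eta^N_0,\varphi}
+\int_0^t\ang{g^N_s,\varphi''}\,ds+o(1).
\]
The error is uniform in $t\le T$, in probability, by Doob's inequality, because
its martingale part has second moment $O(1/N)$. The integral converges for each
$t$, and hence uniformly, being equi-Lipschitz in $t$. Use a countable dense set
of $\varphi$ and modify $\bar\rho$ on a null set of times. We obtain, almost
surely,
\begin{equation}\label{eq:lin}
\ang{\bar\rho_t,\varphi}=\ang{\rho^\ini,\varphi}
+\int_0^t\ang{\bar g_s,\varphi''}\,ds
\qquad\text{for all }t\le T,\ \varphi\in C^2(\T),
\end{equation}
and moreover
\begin{equation}\label{eq:unif}
\sup_{t\le T}|\ang{\eta^N_t-\bar\rho_t,\varphi}|\longrightarrow0
\qquad\text{in probability.}
\end{equation}
Since $\eta^N$ and $\bar\rho$ are bounded, \eqref{eq:unif} extends to all
$\varphi\in L^1(\T)$.

\smallskip\noindent\textsc{Step 2: $\bar a=\bar\rho\,\bar g$.}
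Fix $\eps\in(0,\frac12)$ and average Lemma~\ref{lem:a} over $1\le j\le\eps N$:
\[
\E\bigg|\int_0^t\ang{a^N_s-g^N_s\,(\eta^N_s)^\eps,\varphi}\,ds\bigg|
\le C\eps+o(1).
\]
By \eqref{eq:unif}, $(\eta^N_s)^\eps(u)\to\bar\rho^{\,\eps}_s(u)$ in probability
for each $(s,u)$. By bounded convergence,
$\E\iint|(\eta^N)^\eps-\bar\rho^{\,\eps}|\to0$. We can therefore pass to the
limit in the product:
\[
\E\bigg|\int_0^t\ang{\bar a_s-\bar g_s\,\bar\rho^{\,\eps}_s,\varphi}\,ds\bigg|
\le C\eps .
\]
Let $\eps\to0$. As $t$ and $\varphi$ are arbitrary, almost surely
$\bar a=\bar\rho\,\bar g$ almost everywhere.

\smallskip\noindent\textsc{Step 3: $\bar b\,\bar g=0$.}
Let $\bar w_t=\int_0^t\bar g_s\,ds$. The weak convergence of $g^N$ implies that
$(w^N_t)^\eps(u)\to\bar w^{\,\eps}_t(u)$ for every $(t,u)$. By Lemma~\ref{lem:b},
\[
\E\int_0^T\ang{\bar b_t,\bar w^{\,\eps}_t}\,dt
=\lim_N\E\int_0^T\ang{b^N_t,(w^N_t)^\eps}\,dt\le C\eps .
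\]
Letting $\eps\to0$ gives $\bar b\,\bar w=0$ almost everywhere. For almost every
$u$, the function $t\mapsto\bar w_t(u)$ is nondecreasing. Its zero set is an
interval, on which its derivative $\bar g$ vanishes almost everywhere. Hence
$\bar b\,\bar g=0$.

\smallskip\noindent\textsc{Step 4: $\bar g=H(\bar\rho)$.}
The last identity of \eqref{eq:alg} is linear and passes to the limit, so
\eqref{eq:three} is proved. In particular
$\bar\rho\,\bar g=2\bar\rho-1+\bar b$. Where $\bar g>0$ we have $\bar b=0$, so
$\bar\rho=1/(2-\bar g)>\frac12$ and $\bar g=H(\bar\rho)$. Where $\bar g=0$ we have
$2\bar\rho-1=-\bar b\le0$, so $H(\bar\rho)=0=\bar g$.

\subsection{Proof of Theorem \ref{thm:ex} in the symmetric case}\label{ss:endsym}
By \eqref{eq:lin} and Step 4, $\bar\rho$ is almost surely a weak solution on
$[0,T]$. For completeness we recall the classical proof of uniqueness. Given two
weak solutions $\rho$ and $\tilde\rho$, let
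$V_t=\int_0^t(H(\rho_s)-H(\tilde\rho_s))\,ds$, so that
$\rho_t-\tilde\rho_t=\partial_u^2V_t$. Since $H$ is nondecreasing,
\[
0\le\int_0^t\ang{\rho_s-\tilde\rho_s,H(\rho_s)-H(\tilde\rho_s)}\,ds
=\int_0^t\ang{\partial_u^2V_s,\partial_sV_s}\,ds
=-\tfrac12\|\partial_uV_t\|_{L^2}^2,
\]
where the last equality is checked on each Fourier mode. Thus $\partial_uV_t=0$
and $\rho_t=\tilde\rho_t$.

Consequently $\bar\rho=\rho$ is deterministic, and \eqref{eq:unif} holds along
the whole sequence. This proves case (I) of Theorem~\ref{thm:ex}. Taking
indicators of intervals in \eqref{eq:unif}, we see that the increments of
$h^N_t-U_t$ vanish in the limit, uniformly in $t\le T$. So does
\[
\int_0^1(h^N_t-U_t)=\int_0^1(h^N_0-U_0)+\frac{\bar m(t)}N,
\]
by \eqref{eq:init}, \eqref{eq:mean} and Doob's inequality. As $h^N_t$ and $U_t$
are $1$-Lipschitz, Proposition~\ref{prop:sym} follows. \qed

\section{The asymmetric case}\label{sec:asym}

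Let $\rho$ be the entropy solution. Taking $c=0$ and $c=1$ in \eqref{eq:ent}
shows that \eqref{eq:hyp} holds in the sense of distributions. Hence there is a
Lipschitz function $U$ on $\R_+\times\R$ with
\begin{equation}\label{eq:U}
\partial_uU=\rho,\qquad\partial_tU=-f(\rho),\qquad U_0(u)=\int_0^u\rho^\ini .
\end{equation}
By weak continuity, $\partial_uU_t=\rho_t$ for every $t$. Case (II) of
Theorem~\ref{thm:ex} thus reduces to the following statement.

\begin{proposition}\label{prop:asym}
Let $U$ be a Lipschitz function satisfying \eqref{eq:U}, where $\rho$ takes
values in $[0,1]$ and satisfies \eqref{eq:ent}. Then for every $t>0$,
$h^N_t\to U_t$ locally uniformly, in probability.
\end{proposition}

On $[\frac12,1]$ we have $f(c)=(2p-1)(3-2c-1/c)$, so $f$ is $2$-Lipschitz on
$[0,1]$. For $\tau>0$, $c\in[0,1]$ and a continuous function $F$ on $\R$, put
\[
S^+_{c,\tau}F(u)=\max_{|z|\le5\tau}\{F(u+z)-cz\}-\tau f(c),\qquad
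S^-_{c,\tau}F(u)=\min_{|z|\le5\tau}\{F(u+z)-cz\}-\tau f(c).
\]
We will show that $F=U$, and up to a small error $F=h^N$, satisfy
\begin{equation}\label{eq:comp}
S^-_{c,\tau}F_t\le F_{t+\tau}\le S^+_{c,\tau}F_t
\qquad\text{for all }c\in[0,1].
\end{equation}
In words: if $F$ lies on one side of a flat solution $cu-tf(c)+\text{const}$ on
the base of a triangle, then it lies on the same side at the apex.

\subsection{Flat profiles}

\begin{lemma}\label{lem:flat}
For each $c\in[0,1]$ there is an initial law for which, for every $t\ge0$,
$h^N_t(u)\to cu-tf(c)$ locally uniformly in $u$, in probability.
\end{lemma}

\begin{proof}
If $c\le\frac12$ or $c=1$, take $h_x(0)=\lfloor cx\rfloor$. No jump is possible,
and $f(c)=0$.

If $\frac12<c<1$, let $\pi$ be the law of the stationary Markov chain
$(\eta_x)_{x\in\Z}$ in which a $0$ is always followed by a $1$, and a $1$ is
followed by a $1$ with probability $H(c)\in(0,1)$. This chain is irreducible and
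aperiodic. It has density $c$, and $\pi(r_x)=\pi(\ell_x)=(1-c)H(c)$.

We check that $\pi$ is invariant. Under $\pi$, the events $\{r_x=1\}$ and
$\{\ell_x=1\}$ say that $\eta_{x-1}\eta_x\eta_{x+1}\eta_{x+2}$ is the word $1101$,
respectively $1011$. These words have the same end letters and the same product
of transition probabilities. So the exchange at $(x,x+1)$ carries the measure
$r_x\pi$ to $\ell_x\pi$, and conversely. For a local function $F$ and all large
$K$, it follows from this and \eqref{eq:alg} that
\[
\int\gen F\,d\pi=(p-p')\sum_{|x|\le K}\int(\ell_x-r_x)F\,d\pi
=(p-p')\int(g_{K+1}-g_{-K})F\,d\pi .
\]
The right side tends to $0$ as $K\to\infty$, because the chain is mixing. Thus
$\int\gen F\,d\pi=0$ for all local $F$. Local functions form a core, so $\pi$ is
invariant \cite[Chapter I]{Lig}.

Start the process from $\pi$. By the ergodic theorem,
$h^N_t(u)-h^N_t(0)\to cu$ in probability for every $t$ and $u$. Next, summing
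\eqref{eq:dyn} gives
\[
\frac1{N^2}\sum_{x=1}^N\big(h_x(t)-h_x(0)\big)
=-\int_0^t\frac1N\sum_{x=1}^N(p\,r_x-p'\ell_x)(s)\,ds
+\frac1{N^2}\sum_{x=1}^Nm_x(t).
\]
By stationarity and the ergodic theorem, the right side tends to $-tf(c)$ in
$L^1$. Since $h^N_t$ is $1$-Lipschitz and $h^N_0(0)=0$, these two facts prove the
lemma.
\end{proof}

\subsection{Microscopic comparison}

\begin{lemma}\label{lem:micro}
Fix $t\ge0$ and $\tau,A,\delta>0$. With probability tending to $1$,
\[
S^-_{c,\tau}h^N_t-\delta\le h^N_{t+\tau}\le S^+_{c,\tau}h^N_t+\delta
\qquad\text{on }[-A,A],\text{ for all }c\in[0,1].
\]
\end{lemma}

\begin{proof}
All three terms are Lipschitz in $(c,u)$, with constants independent of $N$. It
is therefore enough to treat one pair $(c,u)$.

Attach to each $x\in\Z$ two independent Poisson clocks, of rates $Np$ and $Np'$.
The height function evolves as follows.
\begin{itemize}
\item When the first clock rings, $h_x$ decreases by $1$ if $h_{x-2}=h_x-2$ and
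$h_{x+1}=h_x$.
\item When the second clock rings, $h_x$ increases by $1$ if $h_{x-1}=h_x$ and
$h_{x+2}=h_x+2$.
\end{itemize}
These rules commute with the addition of constants. Use the same clocks for $h$
and for the process $\tilde h$ given by Lemma~\ref{lem:flat} with slope $c$.

\emph{If $h\le\tilde h$ on $[x-2,x+2]$, then a ring at $x$ preserves this
inequality.} Indeed, only the case $h_x=\tilde h_x$ needs attention. If
$\tilde h_x$ decreases, then
\[
h_{x-2}\le\tilde h_{x-2}=h_x-2\qquad\text{and}\qquad
h_{x+1}\le\tilde h_{x+1}=h_x .
\]
The increments of $h$ are $0$ or $1$, so both inequalities are equalities, and
$h_x$ decreases too. Likewise, if $h_x$ increases, then
$\tilde h_{x-1}\ge\tilde h_x$ and $\tilde h_{x+2}\ge\tilde h_x+2$, and
$\tilde h_x$ increases too.

Let $I$ be the set of integers in $[N(u-5\tau),N(u+5\tau)]$ and let
$k=\max_I(h(t)-\tilde h(t))$. After time $t$, shrink $I$ as follows: whenever a
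clock rings at one of its two leftmost sites, remove both of them, and do the
same on the right. By the previous paragraph, $h\le\tilde h+k$ on the current
interval at all later times. Each endpoint moves by $2$ at rate $2N$, so it
travels $4N\tau+o(N)$ in time $\tau$. With probability tending to $1$, the
interval still contains $\lfloor Nu\rfloor$ and $\lceil Nu\rceil$ at time
$t+\tau$. In that case
\[
h^N_{t+\tau}(u)\le\tilde h^N_{t+\tau}(u)
+\max_{|z|\le5\tau}\big(h^N_t-\tilde h^N_t\big)(u+z).
\]
By Lemma~\ref{lem:flat}, the right side is $S^+_{c,\tau}h^N_t(u)+o(1)$ in
probability. Exchanging $h$ and $\tilde h$ gives the lower bound.
\end{proof}

\subsection{Macroscopic comparison}

\begin{lemma}\label{lem:macro}
The function $F=U$ satisfies \eqref{eq:comp} for all $t\ge0$ and $\tau>0$.
\end{lemma}

\begin{proof}
By continuity we may assume that $t>0$. Fix $u$ and $c$, and set
\[
V(s,z)=U_{t+s}(u+z)-cz+sf(c)-k,\qquad k=\max_{|z|\le5\tau}\{U_t(u+z)-cz\}.
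\]
Then $V(0,z)\le0$ for $|z|\le5\tau$, and the upper bound in \eqref{eq:comp} is
the claim that $V(\tau,0)\le0$. We have $\partial_zV=\rho-c$ and
$\partial_sV=f(c)-f(\rho)$. So $|\partial_sV|\le2|\partial_zV|$, and
\eqref{eq:ent} reads
\begin{equation}\label{eq:entV}
\iint\big\{|\partial_zV|\,\partial_s\varphi
-\sgn(\partial_zV)\,\partial_sV\,\partial_z\varphi\big\}\,dz\,ds\ge0 .
\end{equation}
Let $\chi(s,z)=(5(\tau-s)-|z|)^+$. Take $\varphi=V^+\chi$ for $s\ge0$ and
$\varphi=0$ for $s<0$. This function is Lipschitz, because $V^+\chi$ vanishes at
$s=0$. The two terms of \eqref{eq:entV} in which the derivative falls on $V^+$
cancel exactly. On the triangle $\Delta=\{s>0,\ \chi>0\}$ we have
$\partial_s\chi=-5$ and $|\partial_z\chi|=1$, so the remaining terms give
\[
0\le\iint_\Delta V^+\big(-5|\partial_zV|+|\partial_sV|\big)
\le-3\iint_\Delta V^+|\partial_zV| .
\]
Hence $V^+\partial_zV=0$, and then $V^+\partial_sV=0$, almost everywhere in
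$\Delta$. The Lipschitz function $(V^+)^2$ is therefore constant on
$\overline\Delta$. It vanishes on the base, so $V(\tau,0)\le0$.

For the lower bound, define $k$ with a minimum and apply the same argument to
$-V$, which also satisfies \eqref{eq:entV}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ex} in the asymmetric case}\label{ss:double}
We prove Proposition~\ref{prop:asym}. Fix $t,A,\eps,\delta>0$ and an integer
$n\ge1$. Put $\tau=t/n$, and let $I_k$ be the interval
$\{u:|u|\le A+5(n-k)\tau\}$. By \eqref{eq:init} and Lemma~\ref{lem:micro}, with
probability tending to $1$ we have $|h^N_0-U_0|\le\delta$ on $I_0$, and $h^N$
satisfies \eqref{eq:comp} on $I_0$, up to an error $\delta$, at the times
$0,\tau,\dots,(n-1)\tau$. We work on this event.

The function $\psi(r)=\eps\log(1+e^{r/\eps})$ satisfies
\[
\psi(r)\ge r^+,\qquad\psi(0)\le\eps,\qquad0<\psi'<1,\qquad\psi''\le\frac1{4\eps}.
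\]
Let $(F,\tilde F)$ be either $(h^N,U)$ or $(U,h^N)$, and define
\[
D_k=\max_{u,v\in I_k}\big\{F_{k\tau}(u)-\tilde F_{k\tau}(v)-\psi(u-v)\big\}.
\]
Since $\tilde F_0(u)-\tilde F_0(v)\le(u-v)^+$, we have $D_0\le\delta$.

Given $u,v\in I_{k+1}$, choose the slope $c=\psi'(u-v)$. Apply the upper bound of
\eqref{eq:comp} to $F$ at $u$, and the lower bound to $\tilde F$ at $v$. The terms
$\tau f(c)$ cancel, and for some $z,z'\in[-5\tau,5\tau]$,
\begin{align*}
F_{(k+1)\tau}(u)-\tilde F_{(k+1)\tau}(v)
&\le F_{k\tau}(u+z)-\tilde F_{k\tau}(v+z')-c(z-z')+\delta\\
&\le D_k+\psi(u-v+z-z')-\psi'(u-v)(z-z')+\delta\\
&\le D_k+\psi(u-v)+\frac{(10\tau)^2}{8\eps}+\delta ,
\end{align*}
the last step being Taylor's formula. Thus $D_{k+1}\le D_k+13\tau^2/\eps+\delta$.
Taking $u=v$ in $D_n$, for both choices of $(F,\tilde F)$, we obtain
\[
\max_{|u|\le A}|h^N_t(u)-U_t(u)|\le\eps+\frac{13\,t^2}{n\eps}+(n+1)\delta .
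\]
The right side is made arbitrarily small by choosing $\eps$, then $n$, then
$\delta$. This proves Proposition~\ref{prop:asym} and completes the proof of
Theorem~\ref{thm:ex}. \qed

\section{Proof of Theorem \ref{thm:zr}: the zero-range process}\label{sec:zr}

We use the classical mapping employed in \cite{ESZ}, in the opposite direction.
For height functions it amounts to inverting a monotone function. On the
macroscopic side it is the usual change between Lagrangian and Eulerian
coordinates; compare \cite{Wag}.

\subsection{Microscopic mapping}
It suffices to argue along subsequences for which the initial empirical measures
converge almost surely. After conditioning, we may then assume that $\omega(0)$ is
deterministic.

Define integers $\xi_y(t)$, $y\in\Z$, by $\xi_0(0)=0$ and
$\xi_{y+1}-\xi_y=\omega_y+1$, where $\xi_{y+1}$ moves by $-1$ (resp.\ $+1$) when a
particle jumps from $y$ to $y+1$ (resp.\ from $y+1$ to $y$). Let $\eta(t)$ be the
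configuration whose empty sites are the $\xi_y(t)$. The condition $\omega_y\ge2$
says that the two sites to the left of $\xi_{y+1}$ are occupied. It also says that
the two sites to the right of $\xi_y$ are occupied. Hence $\eta(t)$ is the FEP run
at speed $M^\kappa$. It lives on $\Z$ in case (II), and on $\T_N$ with
$N=M+\sum_{y\in\T_M}\omega_y$ in case (I). Its height function satisfies
\begin{equation}\label{eq:inv}
\xi_y(t)-h_{\xi_y(t)}(t)=y ,
\end{equation}
since this holds at time $0$ and is preserved by each jump.

\subsection{Macroscopic mapping}
The equation for $\alpha$ allows us to choose primitives $X_t$ of $1+\alpha_t$,
with $X_0(0)=0$, such that in the sense of distributions
\[
\text{(I)}\quad X_t-X_0=\partial_v\int_0^tG(\alpha_s)\,ds,\qquad\qquad
\text{(II)}\quad X_t-X_0=-(2p-1)\int_0^tG(\alpha_s)\,ds .
\]
Each $X_t$ is an increasing bi-Lipschitz map of $\R$. Set
$U_t(u)=u-X_t^{-1}(u)$ and $\rho_t=\partial_uU_t$. At $u=X_t(v)$ we have
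\begin{equation}\label{eq:rel}
\rho=\frac{\alpha}{1+\alpha},\qquad H(\rho)=G(\alpha),\qquad
f(\rho)=\frac{(2p-1)G(\alpha)}{1+\alpha},\qquad du=(1+\alpha)\,dv .
\end{equation}
By hypothesis $\xi_{\lfloor Mv\rfloor}(0)/M\to X_0(v)$, so \eqref{eq:inv} gives
$M^{-1}h_{Mu}(0)\to U_0(u)$. We claim that, for every $t>0$ and $u\in\R$,
\begin{equation}\label{eq:claim}
M^{-1}h_{Mu}(t)\longrightarrow U_t(u)\qquad\text{in probability.}
\end{equation}

\smallskip\noindent\emph{Case \textup{(I)}.}
Let $\varphi\in C_c^\infty(\R)$ have primitive $\Phi$. By Fubini's theorem,
\[
\int_\R(U_t-U_0)\,\varphi\,du=\int_\R\big(\Phi(X_t)-\Phi(X_0)\big)\,dv .
\]
The spatial average $X^\eps$ satisfies
$\partial_tX^\eps=\partial_v\,G(\alpha)^\eps$ and
$\partial_vX^\eps=1+\alpha^\eps$. Therefore
\[
\int_\R\big(\Phi(X^\eps_t)-\Phi(X^\eps_0)\big)\,dv
=-\int_0^t\!\!\int_\R\varphi'(X^\eps_s)\,(1+\alpha^\eps_s)\,
G(\alpha_s)^\eps\,dv\,ds .
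\]
Let $\eps\to0$ and use \eqref{eq:rel}. This gives
$U_t-U_0=\partial_u\int_0^tH(\rho_s)\,ds$. So $\rho$ is a weak solution of
\eqref{eq:par} with period $\lambda=1+\int_\T\alpha^\ini=\lim N/M$, and the mean of
$U_t$ over a period is constant in time.

Proposition~\ref{prop:sym} now applies with the limit
$\lambda^{-1}U_{\lambda^2t}(\lambda u)$, which is continuous in $(t,u)$. Time $t$
at speed $M^2$ is time $tM^2/N^2\to t/\lambda^2$ at speed $N^2$. Since the
convergence in Proposition~\ref{prop:sym} is locally uniform, \eqref{eq:claim}
follows.

\smallskip\noindent\emph{Case \textup{(II)}.}
The map $(t,v)\mapsto(t,X_t(v))$ is bi-Lipschitz, so $U$ is Lipschitz and the
chain rule holds almost everywhere. Differentiating $U_t(X_t(v))=X_t(v)-v$ in $t$
gives $\partial_tU=(1-\rho)\,\partial_tX=-f(\rho)$.

Let $\gamma\ge0$ and $c=\gamma/(1+\gamma)$, and let $\varphi$ be a test function
as in \eqref{eq:ent}. In the entropy inequality for $\alpha$ at level $\gamma$,
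use the Lipschitz test function $\varphi(t,X_t(v))$. The integrand is
\begin{align*}
&|\alpha-\gamma|\,\partial_t\varphi+(2p-1)\sgn(\alpha-\gamma)
\big\{(1+\gamma)G(\alpha)-(1+\alpha)G(\gamma)\big\}\,\partial_u\varphi\\
&\qquad=(1+\gamma)(1+\alpha)\Big\{|\rho-c|\,\partial_t\varphi
+\sgn(\rho-c)\big(f(\rho)-f(c)\big)\,\partial_u\varphi\Big\}.
\end{align*}
As $du=(1+\alpha)\,dv$, this is \eqref{eq:ent} for $c<1$. The case $c=1$ follows
by continuity. Proposition~\ref{prop:asym} with $N=M$ gives \eqref{eq:claim}.

\subsection{Conclusion}
By \eqref{eq:claim}, the nondecreasing functions $u\mapsto u-M^{-1}h_{Mu}(t)$
converge in probability to $X_t^{-1}$, which is continuous and strictly
increasing. By \eqref{eq:inv}, $\xi_{\lfloor Mv\rfloor}(t)/M\to X_t(v)$ in
probability for every $v$. Hence, for $v<v'$,
\[
\frac1M\sum_{y=\lfloor Mv\rfloor}^{\lfloor Mv'\rfloor-1}\omega_y(t)
\longrightarrow X_t(v')-X_t(v)-(v'-v)=\int_v^{v'}\alpha_t
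\qquad\text{in probability.}
\]
Thus $\omega(t)$ fits $\alpha_t$. \qed

\end{document}
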